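# Commuting operators for the entanglement Hamiltonian of excited states in finite free-fermion chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the ground state of a finite hopping chain, the entanglement Hamiltonian is known to commute with a nearest-neighbour operator. We show that this is the lowest case of a general rule. In an eigenstate of excitation level $N$, it commutes with an operator of hopping range at most $2N+1$, however large the system is. For long open chains and all but finitely many aspect ratios, this range is optimal, and the eigenvalues of the operator approach an explicit increasing polynomial of the low-lying entanglement energies. The existence result extends to rings, to bispectral inhomogeneous chains and to the critical transverse Ising model.

## 1. Introduction

The reduced density matrix of a subsystem defines the entanglement Hamiltonian $\mathcal H$ through $\rho=\exp(-\mathcal H)/Z$. For an interval in a critical ground state, conformal field theory expresses $\mathcal H$ as a weighted integral of the energy density [1]. In a hopping chain, $\mathcal H$ contains long-range terms [2], and the conformal form only emerges in a continuum limit [3].

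Nevertheless, $\mathcal H$ commutes exactly with a nearest-neighbour operator $\mathcal T$. This goes back to Slepian [4] for the infinite chain and to Grünbaum [5] for the ring. Eisler and Peschel [6] found $\mathcal T$ for the finite open chain, transferred it to the critical transverse Ising (TI) model, and observed numerically a scaling relation between the two spectra. The mechanism is bispectrality [7, 8]. It also gives commuting operators for inhomogeneous chains built on orthogonal polynomials [9], whose spectra were compared with those of $\mathcal H$ in [10].

In all these cases the occupied modes form an unbroken Fermi sea. Particle-hole excitations have been studied through their entropies and charge statistics [11–13], but we know of no commuting operator for them.

Here we remove this restriction. For an eigenstate of level $N$ we construct a commuting operator of range at most $2N+1$, which for $N=0$ is that of [6]. We then determine all commuting matrices of finite range in a long open chain and show that, generically, no shorter one exists. Finally, we prove that the eigenvalues $\lambda$ of the shortest one and the low-lying entanglement energies $\varepsilon$ satisfy

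$$\lambda=p(\varepsilon/2\pi)+o(1),\tag{1}$$

with an explicit polynomial $p$ of degree $2N+1$. For the ground state, $p(x)=x$. For the first excited state and a subsystem occupying a fraction $r\ne1/2$ of the chain,

$$p(x)=x+\tfrac13\,(4x^3+x)\sin^2\pi r .\tag{2}$$

The construction is a count of parameters among matrices which are banded in both position and momentum. Counting of this kind was used in [14–16] for Darboux transforms of bispectral functions with ordinary cutoffs. The new observation is that holes in the Fermi sea cost a number of conditions which stays bounded as the range grows.

Section 2 fixes the notation and Section 3 contains the construction. In Section 4 we show that it misses no commuting matrix. Section 5 treats large systems and Section 6 sums up. Two appendices deal with the zeros of a polynomial and with the TI chain.

## 2. Setting

We consider the open chain

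$$\hat{\mathcal H}=-\frac12\sum_{n=1}^{L-1}(c_n^\dagger c_{n+1}+c_{n+1}^\dagger c_n),\qquad \Phi_k(n)=\sqrt{\frac2M}\,\sin(hkn),\tag{3}$$

where $M=L+1$, $h=\pi/M$, and the modes $\Phi_k$, $k=1,\dots,L$, have energies $-\cos hk$. By an eigenstate we mean the Slater determinant of a set $S$ of $K$ modes $k_1>\dots>k_K$. It defines a partition $\mu$ and a *level* $N$,

$$\mu_b=k_b-(K+1-b),\qquad N=|\mu|=\sum_b\mu_b .\tag{4}$$

Thus the state arises from the Fermi sea in $N$ steps, each of which moves one particle to an adjacent empty mode.

We put $q_F=h(K+\frac12)$ and also label the modes by the half-integers $j=k-K-\frac12$. If all $k\le0$ are counted as occupied, the occupied labels form the set

$$\Omega=\Omega_\mu=\{\mu_b-b+\tfrac12:\ b=1,2,\dots\}.\tag{5}$$

The subsystem consists of the sites $1,\dots,\ell$, and we put $\theta_\ell=h(\ell+\frac12)$. Let $E$ be the projector on these sites and $P$ the projector on the occupied modes. The correlation matrix of the subsystem is $C=EPE$, and [17]

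$$\mathcal H=\sum_{n,n'=1}^{\ell}H_{nn'}c_n^\dagger c_{n'},\qquad H=\ln\frac{1-C}{C}.\tag{6}$$

The eigenvalues of $C$ and $H$ are related by $\zeta=1/(e^\varepsilon+1)$. If an $\ell\times\ell$ matrix $T$ commutes with $C$, then

$$\mathcal T=\sum_{n,n'=1}^{\ell}T_{nn'}c_n^\dagger c_{n'}\tag{7}$$

commutes with $\rho$. This remains true when some $\zeta$ equal 0 or 1. We say that $T$ has *range* at most $R$ if $T_{nn'}=0$ for $|n-n'|>R$.

## 3. Commuting operator

### 3.1. Construction

To a trigonometric polynomial

$$\sigma(\theta,q)=\sum_a t_a(\theta)e^{iaq}=\sum_m f_m(q)e^{im\theta},\tag{8}$$

called the symbol, we assign the difference operator

$$(T\varphi)(n)=\sum_a t_a\big(h(n+a/2)\big)\,\varphi(n+a).\tag{9}$$

If $\sigma(-\theta,-q)=\sigma(\theta,q)$, this operator preserves the odd functions of period $2M$, which are the wave functions of the chain. Applying (9) to plane waves gives

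$$T\Phi_k=\sum_m f_m\big(h(k+m/2)\big)\,\Phi_{k+m}.\tag{10}$$

Let $\mathcal A_R$ be the space of real symbols which are even and of degree at most $R$ in each variable. Its dimension is $(R+1)^2$. The corresponding matrices are real and symmetric, and have range at most $R$ both in position and in momentum. Indeed, terms of (9) or (10) which leave the chain are reflected back, and this only shortens them.

For $\ell>2R$, the block of $T$ in the subsystem determines $\sigma\in\mathcal A_R$. To see this, take the largest $a$ with $t_a\neq0$. The $a$-th diagonal of the block consists of the values of $t_a$ at $\ell-a>R$ points of $(0,\pi)$. These cannot all vanish, since $t_a$ is a cosine polynomial of degree at most $R$.

We now require that $T$ commutes with $E$ and with $P$, and hence with $C$. The first requirement means that the matrix elements across the cut vanish. These are at most $R(R+1)/2$ linear conditions. The second gives one condition for each pair of an occupied and an empty mode at distance at most $R$. The Fermi sea has at most $R(R+1)/2$ such pairs.

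Now move one particle from $k$ to $k+1$. A third mode within distance $R$ of both is paired with exactly one of them, before and after the move. Only the modes $k-R$ and $k+R+1$ can therefore change the count. It grows by at most two per step, *whatever the value of $R$*. The number of free parameters is thus at least

$$(R+1)^2-R(R+1)-2N=R+1-2N .\tag{11}$$

This proves our first result.

**(I)** *For every eigenstate of level $N$ and every $R<\ell/2$, the real symmetric matrices of range at most $R$ which commute with $C$ form a space of dimension at least $R+1-2N$. In particular, for $\ell\ge4N+3$ there is one of range at most $2N+1$ which is not a multiple of the identity.*

Put $\Lambda=\min(\ell,L-\ell,K,L-K)$. For $\Lambda>R+N$, reflected terms do not matter and the conditions read

$$\begin{aligned}t_a\big(h(n+a/2)\big)&=0&&\text{if } n\le\ell<n+a,\\ f_m\big(q_F+h(j+m/2)\big)&=0&&\text{if exactly one of } j,\ j+m \text{ lies in }\Omega .\end{aligned}\tag{12}$$

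We denote the space of solutions in $\mathcal A_R$ by $\mathcal C_R$. The size of this linear system does not depend on $L$.

### 3.2. Examples

For $N=0$, the symbol $(\cos\theta-\cos\theta_\ell)(\cos q-\cos q_F)$ gives the matrix of [6], up to a factor and a constant.

For $N=1$, the functions $f_m$ with $m=1,2,3$ must vanish at $q_F\pm(m+1)h/2$, and $f_1,f_3$ also at $q_F$. At half filling, $q_F=\pi/2$, a solution has only first- and third-neighbour hopping,

$$\begin{aligned}t_3(\theta)&=\prod_{b=-1}^{1}\big[\cos\theta-\cos(\theta_\ell+bh)\big]=\sum_{m=0}^3B_m\cos m\theta,\\ t_1(\theta)&=\sum_{m=1}^3B_m\,[1+2\cos(m+1)h]\,(\cos m\theta-\cos m\theta_\ell).\end{aligned}\tag{13}$$

The first line of (12) is evident here. The second holds because $f_m=4B_m\cos q\,[\cos^2q-\sin^2((m+1)h/2)]$ for $m=1,2,3$.

The half-chain $\ell=L/2$ is special. Suppose the odd and the even modes are filled up to separate labels $k_o$ and $k_e$, and put $q_{o,e}=h(k_{o,e}+1)$. The symbol

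$$\sigma=(\cos q-\cos q_o)(\cos q-\cos q_e)\cos2\theta+\tfrac12\cos h\cos2q-(\cos q_o+\cos q_e)\cos q\tag{14}$$

has $f_1=0$, $f_2(q_{o,e})=0$ and $t_1(\pi/2)=t_2(\pi/2\pm h/2)=0$. It therefore gives a commuting matrix of range two for all such states, including the first excited one.

### 3.3. Rings and inhomogeneous chains

On a ring, take $h=2\pi/L$ and measure $n$ from the centre of the interval. The level $N$ is the number of steps needed to reach the state from a block of consecutive momenta. We use all real symbols of degree at most $R$ in each variable which are even in $\theta$. This gives $(R+1)(2R+1)$ parameters.

The operator (9) is then real and symmetric in the plane-wave basis, so the two Fermi points impose at most $R(R+1)+2N$ real conditions. The right cut imposes $R(R+1)/2$ complex conditions. The left cut adds none, because $T_{-n,-n'}=\overline{T_{nn'}}$. The difference is again $R+1-2N$. For $3R<\ell\le L-R$, the subsystem block contains more than $2R$ values of each $t_a$ and so determines the symbol. Hence (I) holds on the ring under this size condition, with Hermitian matrices.

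In the bispectral chains of [9, 10], the tridiagonal hopping matrix $\hat H$ has non-zero bonds, and a matrix $X=\mathrm{diag}(x_n)$ is tridiagonal in its eigenbasis. Assume that $x_n$ is not constant and is either a polynomial of degree at most two in $n$, or a combination of $1,g^n,g^{-n}$ with $g>0$. Take

$$T=\sum_{a=0}^R\big(u_a(X)\hat H^a+\hat H^au_a(X)\big),\qquad \deg u_a\le R .$$

This has $(R+1)^2$ parameters and range at most $R$ in both bases. For the largest $a$ with $u_a\ne0$, the $a$-th diagonal is $u_a(x_n)+u_a(x_{n+a})$ times a product of bonds. It has at most $2R$ zeros, being a non-zero polynomial in $n$ or Laurent polynomial in $g^n$. The count (11) therefore applies for $\ell>3R$.

## 4. General commuting matrices

We return to the chain (3) and show that the ansatz (9) is no restriction. Assume $\Lambda\ge A(R+N+1)$, with a sufficiently large absolute constant $A$. In this section, "near" means within a fixed multiple of $R+N+1$.

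Put $\omega=e^{ih}$ and $z_n=\omega^n$. We use the Vandermonde determinant in the following form: a Laurent polynomial whose exponents are distinct modulo $2M$, and which vanishes at as many consecutive $z_n$ as it has terms, is zero. This lets us separate exponents near $K$ from those near $-K$, and exponents near $2K$ from those near $0$.

The state is encoded in the rational function

$$G(z)=\sum_{k\in S}z^k+\frac{z}{z-1}.\tag{15}$$

Its expansion for $|z|>1$ is the sum of $z^k$ over all occupied $k$, including $k\le0$. The polynomial $(z-1)G(z)$ has only exponents near $K$. One has

$$-2MP_{nn'}=G(zz')-G(z'/z)-G(z/z')+G(1/zz'),\qquad z=z_n,\ z'=z_{n'},\tag{16}$$

where the poles cancel in the sum.

Let $T$ be any $\ell\times\ell$ matrix of range at most $R$ which commutes with $C$. Since $C$ is real and symmetric, we may assume that $T$ is real and $T^{\mathsf T}=\eta T$ with $\eta=\pm1$. Define

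$$\begin{aligned}\Pi(z,z')&=\prod_{|a|\le R}\frac{(z'-z\omega^a)(zz'\omega^a-1)}{zz'},\\ U_n(z')&=\sum_{n'=1}^{\ell}T_{nn'}\big[G(z_{n'}z')-G(z'/z_{n'})\big].\end{aligned}\tag{17}$$

The function $\Pi$ is antisymmetric and is invariant under inversion of either argument. The product $\Pi(z_n,z')U_n(z')$ is a Laurent polynomial with exponents near $K$.

By (16), each row of the matrix $-2M\,\Pi(z_n,z_{n'})(TC)_{nn'}$ is therefore a combination of the independent vectors $z_{n'}^k-z_{n'}^{-k}$ with $k$ near $K$. Because $TC=CT$, transposition multiplies this matrix by $-\eta$, so the same is true of its columns. Its coefficients in the product basis define a polynomial $Y(z,z')=-\eta Y(z',z)$, with both exponents near $K$, such that

$$Y(z_n,z')-Y(1/z_n,z')=\Pi(z_n,z')U_n(z'),\qquad 1\le n\le\ell .\tag{18}$$

At $z'=z_{n'}$ with $|n-n'|\le R$, the right side equals $-T_{nn'}\,z'\partial_{z'}\Pi$. The factor $z'\partial_{z'}\Pi$ is symmetric in $n,n'$, since $\Pi$ is antisymmetric and vanishes along $z'=z\omega^{n'-n}$. Interchanging $n$ and $n'$ and eliminating $T_{nn'}$ gives

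$$2Y(z,z\omega^a)=Y(1/z,z\omega^a)+Y(z,1/z\omega^a),\qquad z=z_n,\quad a=n'-n.\tag{19}$$

The exponents are near $2K$ on the left and near $0$ on the right. Hence $Y(z,z\omega^a)$ vanishes identically for $|a|\le R$.

It follows that $\Psi=Y/\Pi$ has, for $z,z'\neq0$, only simple poles on the curves $zz'\omega^a=1$. On such a curve, $(zz'\omega^a-1)\Psi$ is a Laurent polynomial $v_a(z)$ with exponents near $0$. Comparing residues in (18) after division by $\Pi$ gives $T_{n,n+a}=v_a(z_n)$ for $R<n\le\ell$, where the left side is read as zero if $n+a>\ell$. Inserting this into (18) and separating the exponents of $z$ near $\pm K$, we obtain the identities

$$\Psi(z,z')=\sum_av_a(z)G(zz'\omega^a),\qquad \Psi(1/z,z')=\sum_av_a(z)G(z'/z\omega^a).\tag{20}$$

Define a symbol by $t_a(\theta+ah/2)=v_a(e^{i\theta})$. The two identities give $t_{-a}(-\theta)=t_a(\theta)$, and the symmetry $\Psi(z',z)=\eta\Psi(z,z')$ gives $t_a(-\theta)=\eta\,t_a(\theta)$. So $\sigma$ has parity $\eta$ in each variable. Putting (20) back into (18) and comparing residues shows that $T$ agrees with (9) also in the rows $n\le R$.

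The first line of (12) has already been obtained. For the second, expand $\Psi$ for $|zz'|>1$. The coefficient of $z^{k+m}z'^k$ is $f_m(h(k+m/2))$ if $k$ is occupied, and zero otherwise. By the symmetry of $\Psi$, it must vanish if $k+m$ is empty. Since $f_{-m}=\eta f_m$, this is the second line of (12).

Finally, let $\sigma\ne0$ have degree $R_1$ in $q$ and $R_2$ in $\theta$. By (12), $t_{R_1}$ has $R_1$ zeros in $(0,\pi)$. Likewise $f_{R_2}$ has at least $R_2$ zeros there, one from each residue class of $j$ modulo $R_2$. A cosine polynomial of degree $d$ has at most $d$ such zeros, and a sine polynomial at most $d-1$. Thus $\eta=-1$ is impossible, and for $\eta=1$ we get $R_1=R_2$.

The commutator of two symmetric solutions is an antisymmetric solution of range at most $2R$. It therefore vanishes, after doubling $A$. We have shown:

**(II)** *For $\Lambda\ge A(R+N+1)$, the matrices of range at most $R$ which commute with $C$ are exactly the complex combinations of those from $\mathcal C_R$. They commute with each other.*

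If the range is exactly $R\ge1$, the zeros of $t_R$ determine it up to a factor,

$$t_R(\theta)\propto\prod_{b=-(R-1)/2}^{(R-1)/2}\big[\cos\theta-\cos(\theta_\ell+bh)\big].\tag{21}$$

This is a lattice version of the $R$-th power of the conformal weight factor. It does not vanish for hops within the subsystem, so the eigenvalues of $T$ are at most $R$-fold degenerate.

## 5. Asymptotics

We now fix $\mu$ and let $L\to\infty$, such that $\ell/L\to r\in(0,1)$ and $K/L$ tends to a value in $(0,1)$. We write $\theta_0=\pi r$.

### 5.1. Continuum limit

Expand a symbol from $\mathcal C_R$ in powers of the scaled energy,

$$\sigma=\sum_{d=0}^Rg_d(\theta)\,\xi^d,\qquad \xi=\frac{\cos q_F-\cos q}{h\sin q_F},\qquad \xi^d=h^{-d}\sum_{|a|\le d}\gamma_{da}e^{iaq}.\tag{22}$$

The numbers $\gamma_{da}$ and $1/\gamma_{dd}$ are bounded. We measure the size of $\sigma$ by the Euclidean norm of the Fourier coefficients of the $g_d$. For bounded symbols,

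$$g_d^{(b)}(\theta)=O\big((|\theta-\theta_\ell|+h)^{d-b}\big),\qquad 0\le b\le d .\tag{23}$$

This follows by descending induction from $t_a=\sum_{d\ge a}\gamma_{da}h^{-d}g_d$. If (23) holds for $d>a$, then $g_a=O(h^a)$ at the $a$ zeros of $t_a$ in (12), which have spacing $h$. Taking divided differences, for each $b<a$ we find $g_a^{(b)}=O(h^{a-b})$ at some point within $O(h)$ of $\theta_\ell$. As $g_a^{(a)}$ is bounded, integration gives (23) for $d=a$.

Suppose the $g_d$ converge. Since $\xi\to j$ at $q=q_F+hj$, the matrix (10) tends entrywise to the matrix of the differential operator

$$\mathcal D=\sum_{d=0}^R2^{-d}\sum_{b=0}^d\binom db D^b\,g_d\,D^{d-b},\qquad D=-i\partial_\theta,\tag{24}$$

in the basis $z^j$, $z=e^{i\theta}$. By (12) and (23), the limit has two properties:

* It does not couple powers $z^j$ with $j\in\Omega$ to powers with $j\notin\Omega$.
* Each $g_d$ is a real cosine polynomial which vanishes at least to order $d$ at $\pm\theta_0$.

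Let $\mathcal C_R^\infty$ be the space of all operators (24) with these properties. If $\mathcal D$ has order $d$, the coefficient of $z^{j+m}$ in $\mathcal Dz^j$ is a polynomial in $j$ of degree at most $d$ with at least $|m|$ zeros. It thus vanishes for $|m|>d$, and so $g_d\propto(\cos\theta-\cos\theta_0)^d$. Apart from $z=0,\infty$, the only singular points are then $\theta=\pm\theta_0$, and they are regular singular points. There one has

$$\mathcal D\,(\theta\mp\theta_0)^{-1/2\mp ix}=\big[p(x)+O(\theta\mp\theta_0)\big]\,(\theta\mp\theta_0)^{-1/2\mp ix},\tag{25}$$

with

$$p(x)=\sum_d\frac{g_d^{(d)}(-\theta_0)}{2^d\,d!}\sum_{b=0}^d\binom db\prod_{c=1}^d\big[x-i(b-c+\tfrac12)\big].\tag{26}$$

The substitution $b\to d-b$, $c\to d+1-c$ shows that the inner sum has real coefficients and parity $(-1)^d$. This is why the same $p$ appears at both points. The polynomial $p$ is real and its degree is the order of $\mathcal D$. In particular, the linear map $\mathcal D\mapsto p$ is injective.

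### 5.2. Minimal range

To find out which polynomials occur, we look for eigenfunctions of the form

$$F(z)=Q(z)\,(z-w_1)^{\nu}(z-w_2)^{-\nu},\qquad w_{1,2}=e^{\pm i\theta_0},\tag{27}$$

where $Q$ is a finite sum of half-integer powers. Call $F$ *admissible* if its expansion at $0$ contains only powers $j\notin\Omega$, and its expansion at $\infty$ only powers $j\in\Omega$. By the two properties above, $\mathcal D$ preserves the space of admissible functions with given $\nu$.

For $|j|>N$, the set $\Omega$ agrees with the Fermi sea. Hence $Q$ can contain only the $2N$ powers with $|j|<N$, and $2N$ linear conditions remain. On these powers, let $J_0$ and $J_\infty$ be the unitriangular Toeplitz matrices of multiplication by $(1-z/w_1)^\nu(1-z/w_2)^{-\nu}$ and $(1-w_1/z)^\nu(1-w_2/z)^{-\nu}$. Up to a sign, the determinant of the conditions is the principal minor of $J_0J_\infty^{-1}$ on the labels in $\Omega$. The Cauchy–Binet and Jacobi–Trudi formulae [18] turn it into

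$$\Delta(\nu,y)=\sum_{\kappa\subseteq\mu}s_{\mu/\kappa}[\nu(1-y^{-k})]\;s_{\mu/\kappa}[\nu(y^k-1)],\qquad y=w_1/w_2 .\tag{28}$$

Here $s_{\mu/\kappa}[u_k]$ is the skew Schur function with the $k$-th power sum set equal to $u_k$. For $\nu=-ix$, homogeneity gives

$$\tau(x)\equiv\Delta(-ix,e^{2i\theta_0})=\sum_{\kappa\subseteq\mu}\big(s_{\mu/\kappa}[2x\sin k\theta_0]\big)^2 .\tag{29}$$

This polynomial has degree exactly $2N$, due to the term $\kappa=\emptyset$. It is at least one for real $x$, due to the term $\kappa=\mu$.

We call $r$ *regular* if all zeros of $\tau$ are simple and $\partial\tau/\partial\theta_0\ne0$ at each of them. Appendix A shows that, for every $\mu$, all but finitely many $r$ are regular. For $N=0$ there is no exception. For $N=1$ one has $\tau=1+4x^2\sin^2\theta_0$, and the only exception is $r=1/2$. From now on $r$ is regular.

Then every non-zero admissible $F$ has $Q(w_1)Q(w_2)\ne0$. Indeed, suppose $Q(w_1)=0$. Replace $w_1$ by $w_1+\delta$ and $Q$ by $Q+\delta\nu Q/(z-w_1)$. This changes the expansions of $F$ only by $O(\delta^2)$. The determinant is therefore $O(\delta^2)$, so that $\Delta=\partial_y\Delta=0$, contrary to regularity. The same argument applies at $w_2$.

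At a zero $x$ of $\tau$, the admissible space is consequently one-dimensional, and $F$ is an eigenfunction of $\mathcal D$. Its exponents at $\pm\theta_0$ are exactly $\mp ix$. By (25), the eigenvalue equals both $p(x+i/2)$ and $p(x-i/2)$. Since the zeros are simple,

$$\tau(x)\quad\text{divides}\quad p(x+i/2)-p(x-i/2).\tag{30}$$

The real polynomials of degree at most $R$ which obey (30) form a space of dimension

$$\max(1,\,R+1-2N).\tag{31}$$

This bounds $\dim\mathcal C_R^\infty$ from above. It also bounds $\dim\mathcal C_R$ for large $L$, because orthonormal systems in $\mathcal C_R$ converge along subsequences to orthonormal systems in $\mathcal C_R^\infty$. Together with (I) and (II), this gives:

**(III)** *For regular $r$, fixed $R$ and all sufficiently large $L$, the space of matrices of range at most $R$ which commute with $C$ has exactly the dimension (31). The smallest range of a non-scalar commuting matrix is $2N+1$, and this matrix is unique up to a factor and an additive constant.*

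The equality of dimensions shows in addition that every real $p$ obeying (30) comes from a convergent sequence of lattice operators. Example (14) shows that exceptional ratios really occur.

### 5.3. Relation between $\varepsilon$ and $\lambda$

Let $R=2N+1$. We fix the factor and the constant in $T$ so that it converges to the operator $\mathcal D$ with

$$p(x+i/2)-p(x-i/2)=i\,\tau(x),\qquad p(0)=0 .\tag{32}$$

For $N=1$ this gives (2). In general, the left side is $2i\sin(\partial_x/2)\,p$, and inverting this operator yields

$$p'(x)=\frac\pi2\int_{-\infty}^{\infty}\frac{\tau(x+v)}{\cosh^2\pi v}\,dv\ \ge\ 1 .\tag{33}$$

So $p$ is strictly increasing, and the following statement determines $\varepsilon$ from $\lambda$.

**(IV)** *Let $r$ be regular. Then $\lambda-p(\varepsilon/2\pi)\to0$, uniformly over all common eigenvectors of $T$ and $C$ for which $|\varepsilon|$ or $|\lambda|$ lies below a fixed bound.*

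It suffices to prove this along a subsequence of any sequence of such eigenvectors $\phi$. By (II) we may replace $\phi$, without changing $\lambda$ and $\zeta$, by an eigenvector of all commuting matrices of range at most $\sqrt L$. We extend it by zero to the whole chain.

*Boundedness of $\lambda$.* Fix $n\le\ell<n'$ and let $l=n'-n$. By (16), $P_{nn'}=\mathrm{Re}\,[e^{iq_Fn}\varphi(n)]$. Here $\varphi$ is a sum of two terms, each of the form $h/\sin\frac12h(n\pm n')$ times a function of $hn$ with bounded derivatives. For $l>2R$ and real $|a|\le R$, this gives $\varphi^{(b)}(n+a)=O(l^{-b-1})$. The term $g_d\xi^d$ contributes to $(TP)_{nn'}$ the real part of

$$h^{-d}e^{iq_Fn}\sum_a\gamma_{da}e^{iq_Fa}\,g_d\big(h(n+a/2)\big)\,\varphi(n+a).$$

Since $\xi^d$ has a $d$-fold zero at $q_F$, the weights $\gamma_{da}e^{iq_Fa}$ annihilate polynomials in $a$ of degree less than $d$. By Taylor's formula and (23), the contribution is bounded by a constant times $h^{-d}\sum_bh^b(hl)^{d-b}l^{b-d-1}=O(1/l)$. For $l\le2R$ the same bound holds, because (23) makes the $n$-th row of $T$ bounded.

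Hilbert's inequality now shows that $(1-E)PTE$ has bounded norm. Applying it to $\phi$ gives $|\lambda|\sqrt{\zeta(1-\zeta)}=O(1)$. Thus $\lambda$ is bounded in both cases of (IV), and we may assume that $\lambda$ and $\zeta$ converge.

*Growth in momentum space.* The amplitudes $\chi_j=\langle\Phi_k,\phi\rangle$ obey

$$\sum_{|m|\le R}f_m\big(q_F+h(j+m/2)\big)\chi_{j+m}=\lambda\chi_j .\tag{34}$$

For $1\le k\le L$ one has $|\xi|\ge\mathrm{const}\,|j|$ at $q=hk$, and $h=O(1/|j|)$. Divide (34) by $\xi^R$ and use (21). For $|j|$ above some fixed $j_0$, the outward transfer matrix is then $J+O(1/|j|)$, where $J$ is the companion matrix of $(z^2-2z\cos\theta_\ell+1)^R$.

Since $\|J^n\|=O(n^{R-1})$, a product of $n=\lfloor|j|^{1/R}\rfloor$ consecutive transfer matrices has norm at most $O(n^{R-1})\,[1+O(n^{R-1}/|j|)]^n=O(|j|)$. We normalize $\phi$ so that the largest $|\chi_j|$ with $|j|\le j_0+R$ is one. Multiplying the blocks gives, uniformly in $L$,

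$$|\chi_j|\le\mathrm{const}\cdot\exp(|j|^\beta),\qquad \beta=1-\frac1{2R}.\tag{35}$$

Along a subsequence, the $\chi_j$ converge to a non-zero sequence. With these limits, define

$$F_<(z)=\sum_{j\notin\Omega}\chi_jz^j\quad(0<|z|<1),\qquad F_>(z)=-\sum_{j\in\Omega}\chi_jz^j\quad(|z|>1).\tag{36}$$

Each of the two functions solves $\mathcal DF=\lambda F$. Each therefore continues analytically across the unit circle away from $w_{1,2}$.

*Matching on the circle.* Let $u(\theta)$ be a test function with compact support in $(0,\pi)$, whose transform $\hat u(j)=\int u\,e^{ij\theta}d\theta$ is $O(\exp(-|j|^{\beta'}))$ with $\beta<\beta'<1$. Non-negative functions of this kind exist with arbitrarily small support [19]. The sum $\sum_nu(hn)e^{-iq_Fn}\phi(n)$ is proportional to

$$\sum_j\chi_j\;h\sum_nu(hn)\big[e^{ihjn}-e^{-ih(j+2K+1)n}\big].$$

By Poisson summation, the factor multiplying $\chi_j$ is $\hat u(j)$ plus values of $\hat u$ at arguments of size at least $\Lambda$. In view of (35), the whole expression tends to $\sum_j\chi_j\hat u(j)$.

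Now $\phi$ vanishes outside the subsystem, while $(P-\zeta)\phi$ vanishes inside it. Applying the limit to both vectors and using Abel summation, we find

$$F_<=F_>\quad(\theta_0<\theta<\pi),\qquad \zeta F_<+(1-\zeta)F_>=0\quad(0<\theta<\theta_0).\tag{37}$$

The limit of $\zeta$ cannot be 0 or 1, since both functions would then vanish. Hence $\varepsilon$ tends to a finite value $2\pi x$. By (37), $F_<$ is multiplied by $-e^{2\pi x}$ on a positive circuit around $\theta_0$. As this is a regular singular point, its leading power there is $(\theta-\theta_0)^{-1/2-ix+n}$ with an integer $n$. Equation (25) gives $\lambda=p(x+in)$.

*The integer $n$ is zero.* By the choice of $\phi$, the function $F_<$ is an eigenfunction of every operator in every $\mathcal C^\infty_{R'}$, with a real eigenvalue. Thus $\tilde p(x+in)=\tilde p(x-in)$ for all real polynomials $\tilde p$ obeying (30), and by linearity for all complex ones.

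Suppose $n\neq0$ and write this equation as a telescoping sum of unit steps. The quotient in (30) is an arbitrary polynomial, so $\tau$ must vanish at the midpoint of each step. In particular $\tau(x+i/2)=0$. There is then a non-zero admissible function (27) with $\mathrm{Re}\,\nu=1/2$. For it,

$$F(z)\,\overline{F(1/\bar z)}\ \propto\ Q(z)\,\overline{Q(1/\bar z)}\;\frac{z-w_1}{z-w_2}$$

is rational. Its expansions at $0$ and $\infty$ have no constant term, because the two factors involve complementary sets of modes. The residue theorem, applied to this function times $dz/z$, gives $Q(w_2)=0$. This was excluded in Section 5.2. Hence $n=0$, which proves (IV).

## 6. Discussion

We have shown that the commuting operator of the finite hopping chain does not depend on an unbroken Fermi sea. Each unit of excitation level raises its range by two at most, and generically by exactly two. The linear relation between the low-lying eigenvalues of $\mathcal H$ and $\mathcal T$ is replaced by a polynomial one, which depends on the partition and the aspect ratio but not on the filling.

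The polynomial $\tau$ is a diagonal matrix element of a normal-ordered exponential of the chiral current. Such quantities appear in the charge statistics of excited states [13], and here the same object selects the commuting operators. A divisibility condition of the form (30) also describes the commutative algebras attached to Krall polynomials [20].

The results differ in scope. Statements (I) and (II) are exact at finite size and allow $N$ to grow in proportion to the system. Statements (III) and (IV) concern the open chain at fixed $\mu$ and regular $r$, and we have not estimated the rate of convergence. We have not determined the optimal range on rings or at the exceptional ratios, nor the relation between the large eigenvalues.

## Appendix A. Zeros of $\tau$

We show that, for small $y\ne0$, the polynomial $\Delta(\nu,y)$ has $2N$ distinct zeros $\nu(y)$, none of which is constant. Its discriminant and its resultant with $\partial_y\Delta$ are then non-zero Laurent polynomials in $y$. So only finitely many $r$ fail to be regular.

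Let $\Gamma[u_k]$ be the matrix with entries $s_{\alpha/\kappa}[u_k]$, indexed by partitions. The branching rule and the skew Cauchy identity [18, Section I.5] state that

$$\Gamma[u_k]\Gamma[v_k]=\Gamma[u_k+v_k],\qquad \Gamma[u_k]^{\mathsf T}\Gamma[v_k]=e^{\sum_ku_kv_k/k}\,\Gamma[v_k]\Gamma[u_k]^{\mathsf T}.$$

Thus $\Delta$ is the $(\mu,\mu)$ entry of $\Gamma[-\nu y^{-k}]\,\Gamma[\nu]\,\Gamma[\nu y^k]^{\mathsf T}\,\Gamma[-\nu]^{\mathsf T}$. Exchanging the middle factors gives, as a power series in $y$,

$$y^N\Delta=(1-y)^{\nu^2}\sum_\alpha y^{|\alpha|}V_\alpha(\nu)^2,\qquad V_\alpha=\sum_\kappa s_{\alpha/\kappa}[\nu]\,s_{\mu/\kappa}[-\nu].\tag{A.1}$$

The $V_\alpha$ are known to factorize [21], and we derive the form we need. Choose $n$ at least as large as the lengths of $\alpha$ and $\mu$, and put $m_a=\alpha_a+n-a$, $l_b=\mu_b+n-b$. By the Cauchy–Binet formula, $V_\alpha=\det B(m_a,l_b)$, where

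$$B(m,l)=\sum_{k=0}^{\min(m,l)}\frac{(\nu)_{m-k}(-\nu)_{l-k}}{(m-k)!\,(l-k)!}=\frac{(1+\nu)_m(1-\nu)_l}{m!\,l!}\,\frac{\nu}{\nu+m-l}.$$

The second form agrees with the first for $\min(m,l)=0$ and has the same differences $B(m,l)-B(m-1,l-1)$. Cauchy's determinant now gives, up to a non-zero constant,

$$V_\alpha\propto\frac{\nu^n\prod_a(1+\nu)_{m_a}\prod_b(1-\nu)_{l_b}}{\prod_{a,b}(\nu+m_a-l_b)}.\tag{A.2}$$

At an integer $\nu=c\ge0$, the order of vanishing is the number of $l_b\ge c$ for which $l_b-c$ is not one of the $m_a$. This is the number $k$ of elements of $\Omega_\mu-c$ which do not lie in $\Omega_\alpha$.

Let $d$ be the number of boxes $(b,b+c)$ in the diagram of $\mu$. The set $\Omega_\mu-c$ has $d$ positive elements and $d+c$ negative vacancies. One obtains $\Omega_\alpha$ from it by removing $k$ elements and filling $k+c$ vacancies. For $0\le k\le d$, the size $|\alpha|$ has a minimum $e_k$, attained only by removing the $k$ largest elements and filling the $k+c$ lowest vacancies. Hence $e_d=0$, and $e_{k-1}-e_k$ is the distance from the $(k+c)$-th lowest vacancy to the $k$-th largest element. These differences are positive and strictly decreasing in $k$.

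The Newton polygon of (A.1) in the variables $\nu-c$ and $y$ therefore has the vertices $(2k,e_k)$, $k=0,\dots,d$, and no further monomial lies on the edges between them. Each edge gives two zeros

$$\nu=c\pm\mathrm{const}\cdot y^{(e_{k-1}-e_k)/2}+\dots,\qquad \mathrm{const}\neq0 .\tag{A.3}$$

These are $2d$ distinct, non-constant zeros. Negative $c$ is covered by transposing $\mu$, which replaces $\nu$ by $-\nu$ in (28). Summing over all diagonals of $\mu$ gives $2N$ zeros, as claimed.

## Appendix B. Excited states of the TI chain

We use the correspondence between the TI and hopping chains [22], as was done for the ground state in [6]. Let $L$ and $\ell$ be even. The critical open TI chain with $L/2$ spins can be written as $\frac i2\sum_{n=1}^{L-1}\psi_n\psi_{n+1}$, with Majorana operators $\psi_n$. In a quasiparticle eigenstate,

$$\tfrac12\langle\psi_{n'}\psi_n\rangle=i^{\,n-n'}P_{nn'},\tag{B.1}$$

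where $S$ contains exactly one mode from each pair $k,\ M-k$. Exciting the $b$-th lowest quasiparticle moves a particle from $L/2+1-b$ to $L/2+b$. The level is thus $N=\sum(2b-1)$, summed over the excited quasiparticles.

Suppose the real symmetric matrix $T$ commutes with $C$ and contains only odd hopping distances. Then $i^{\,n-n'}T_{nn'}$ is imaginary and antisymmetric, and

$$\mathcal T=\frac14\sum_{n,n'=1}^{\ell}i^{\,n-n'}T_{nn'}\,\psi_n\psi_{n'}\tag{B.2}$$

generates rotations which leave the correlations (B.1) in the subsystem invariant. It therefore commutes with the reduced density matrix of the first $\ell/2$ spins.

To find such a $T$, take $R=2N+1$ and keep only odd $a$ in $\mathcal A_R$. This leaves $2(N+1)^2$ parameters, and the cut imposes $(N+1)^2$ conditions. In momentum space there are at most $(2N+1)(N+1)+2N$ pairs to consider.

Since $\Phi_{M-k}(n)=(-1)^{n+1}\Phi_k(n)$, the matrix elements of $T$ change sign under $(k,k')\to(M-k',M-k)$. The elements of the $N+1$ pairs with $k+k'=M$ thus vanish automatically, and the remaining conditions coincide two by two. At most $N(N+2)$ are left. The total is at most $2(N+1)^2-1$, so a non-zero solution exists.

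Hence, for a block of at least $2N+2$ spins at the end of the chain, the reduced density matrix of every such eigenstate of level $N$ commutes with a non-zero operator (B.2). Each of its terms acts on at most $N+2$ adjacent spins.
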